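\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]

\def\Ric{\operatorname{Ric}}
\def\Div{\operatorname{div}}
\def\R{\mathbb{R}}
\def\C{\mathbb{C}}
\def\vp{\varphi}
\def\k{\kappa}
\def\e{\varepsilon}
\def\n{\nabla}
\def\br{\bar\rho}
\def\bmu{\bar\mu_1}
\numberwithin{equation}{section}

\begin{document}

\title[Dimension-free eigenvalue bounds on K\"ahler manifolds]
{Dimension-free lower bounds for the first eigenvalue of the Laplacian on closed K\"ahler manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{35P15, 53C55, 32W20}
\keywords{Eigenvalue comparison, holomorphic sectional curvature, complex Monge--Amp\`ere equation, needle decomposition}

\begin{abstract}
We bound the first nonzero eigenvalue of a closed K\"ahler manifold from below using only its diameter and a lower bound, of any sign, for its holomorphic sectional curvature. The estimate involves neither the dimension nor the Ricci curvature, and it is optimal up to a factor smaller than $8$. We also determine when the comparison theorem of Li and Wang is sharp. On closed manifolds it is sharp exactly when the lower bound for the orthogonal Ricci curvature is zero. On manifolds with convex boundary it is always sharp.
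\end{abstract}

\maketitle

\section{Introduction}

Let $(M^m,g,J)$ be a compact connected K\"ahler manifold of complex dimension $m\ge2$. We write $\mu_1$ for the smallest positive number $\mu$ such that
\[
\Delta f=-\mu f
\]
has a nontrivial solution, with the Neumann condition imposed if $\partial M\ne\emptyset$. We are interested in lower bounds for $\mu_1$ in terms of curvature and diameter.

For Riemannian manifolds this problem is settled. Following Li and Yau \cite{LY80}, Zhong and Yang \cite{ZY84} proved that $\mu_1\ge\pi^2/D^2$ when $\Ric\ge0$ and the diameter is at most $D$. The optimal estimate for an arbitrary Ricci lower bound is due to Kr\"oger \cite{Kro92}; see also \cite{BQ00,AC13}.

Li and Wang \cite{LW20} found a K\"ahler version, in which the holomorphic sectional curvature $H$ and the orthogonal Ricci curvature $\Ric^\perp$ are bounded separately:
\begin{equation}\label{curv}
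H\ge4\k_1,\qquad \Ric^\perp\ge2(m-1)\k_2 .
\end{equation}
Let $c_\k$ solve $c''+\k c=0$ with $c(0)=1$ and $c'(0)=0$, and put $T_\k=-c_\k'/c_\k$. Throughout the paper $D>0$ satisfies $4\k_1D^2\le\pi^2$, and also $\k_2D^2\le\pi^2$ whenever $\k_2$ is present. The diameter itself always satisfies these inequalities \cite{Tsu57,NZ18}.

\begin{theorem}[Li--Wang]\label{thm LW}
Suppose that $M$ is closed or has strictly convex boundary, satisfies \eqref{curv}, and has diameter at most $D$. Then $\mu_1\ge\bmu(m,\k_1,\k_2,D)$, the first nonzero Neumann eigenvalue of
\begin{equation}\label{model}
\vp''-\big(T_{4\k_1}+2(m-1)T_{\k_2}\big)\vp'=-\mu\vp\quad\text{on }[-D/2,D/2].
\end{equation}
\end{theorem}

Li and Wang noted that the estimate is sharp for $\k_1=\k_2=0$, and suspected the same for $\k_1=\k_2\neq0$. Their theorem has since been reproved by coupling \cite{BCY21}, made explicit \cite{RS22}, and extended to the $p$-Laplacian \cite{WZ22}, always under both conditions in \eqref{curv}.

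For closed manifolds with $\k_1>0$, Wang and Yang \cite{WY25} obtained a lower bound from $H\ge4\k_1$ alone. Recently Fan, Wang and Yang \cite{FWY26} proved the optimal one, $\mu_1\ge8\k_1$. These estimates do not involve the diameter and give no information when $\k_1\le0$.

Our first main theorem removes the orthogonal Ricci curvature and the dimension from Theorem \ref{thm LW}, for every $\k_1\in\R$. Set
\[
\hat\mu_1(\k_1,D)=\bmu(m,\k_1,0,D),\qquad
\Theta(\k_1,D)=\int_0^{D/2}\!\!\int_s^{D/2}\frac{c_{4\k_1}(t)}{c_{4\k_1}(s)}\,dt\,ds .
\]
The number $\hat\mu_1$ does not depend on $m$. It is Kr\"oger's optimal bound for surfaces of Gauss curvature at least $4\k_1$.

\begin{theorem}\label{thm main}
Let $M$ be a closed K\"ahler manifold with diameter at most $D$ and $H\ge4\k_1$ for some $\k_1\in\R$. Then
\[
\mu_1\ \ge\ \frac1{2e\,\Theta(\k_1,D)}\ \ge\ \frac{\hat\mu_1(\k_1,D)}{4e\log2}\ >\ \frac18\,\hat\mu_1(\k_1,D).
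\]
\end{theorem}

\begin{prop}\label{prop explicit}
Let $M$ be a closed K\"ahler manifold with diameter at most $D$. Then
\[
\mu_1\ge\frac4{eD^2}\quad\text{if }H\ge0,\qquad\quad
\mu_1\ge\frac{4k^2}{e\pi\sinh(kD)}\quad\text{if }H\ge-4k^2,\ k>0.
\]
\end{prop}

We know of no earlier lower bound in terms of $H$ and the diameter when $\k_1\le0$, even with a constant depending on $m$. There is a large gain under the full hypothesis \eqref{curv} as well. For $\k_1=\k_2=-1$ and large $D$, Theorem \ref{thm LW} gives a bound that is $O(e^{-mD})$, while ours has order $e^{-D}$. For fixed $\k_1$, $D$ and $\k_2<0$, the former tends to zero as $m\to\infty$, while ours does not change.

Our second main theorem improves Theorem \ref{thm LW} on closed manifolds for every diameter and every $\k_2\ne0$.

\begin{theorem}\label{thm gap}
If $\k_2\ne0$, there is $\e=\e(m,\k_1,\k_2,D)>0$ such that every closed K\"ahler manifold $M^m$ with diameter at most $D$ satisfying \eqref{curv} has
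\[
\mu_1\ge\bmu(m,\k_1,\k_2,D)+\e .
\]
\end{theorem}

In all remaining cases Theorem \ref{thm LW} cannot be improved.

\begin{theorem}\label{thm sharp}
Fix $m,\k_1,\k_2,D$ and $\e>0$. Among compact K\"ahler manifolds $M^m$ with diameter at most $D$ satisfying \eqref{curv}, there are
\begin{enumerate}
\item closed ones with $\mu_1\le\hat\mu_1(\k_1,D)+\e$, provided that $\k_2\le0$;
\item ones with strictly convex boundary and $\mu_1\le\bmu(m,\k_1,\k_2,D)+\e$.
\end{enumerate}
\end{theorem}

Thus the sharpness suspected by Li and Wang holds for the Neumann problem and fails for the closed problem. In the Riemannian setting the two problems have the same optimal bound. Since $\bmu\to0$ as $\k_2\to-\infty$, part (2) also shows that closedness is necessary in Theorem \ref{thm main}.

By Theorem \ref{thm main} and part (1), the best possible bound for closed manifolds lies between $\hat\mu_1/8$ and $\hat\mu_1$. This holds under $H\ge4\k_1$ alone, and under \eqref{curv} for every $\k_2\le0$. It is natural to ask whether $H\ge4\k_1$ implies $\mu_1\ge\hat\mu_1$. This is true if $\Ric^\perp\ge0$ by \cite{LW20}, and if $4\k_1D^2=\pi^2$ by \cite{FWY26}. We have not been able to decide it in general. The constant $\e$ in Theorem \ref{thm gap} comes from a compactness argument and is not explicit.

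The proof of Theorem \ref{thm main} starts from the two-point maximum principle of Andrews and Clutterbuck \cite{AC13}, with the variation in the direction $J\gamma'$ used in \cite{LW20}. A bound on $H$ controls only one complex line. This is too little for eigenfunctions, but it suffices for quasi-plurisubharmonic functions, as in Liu's three circle theorem \cite{Liu16}. We produce such functions from solutions of the Poisson equation by Berman's Monge--Amp\`ere approximation of envelopes \cite{Ber19}, together with a mass count of Alexandrov--Bakelman--Pucci type. Auxiliary Monge--Amp\`ere equations were applied to the Laplacian, under different hypotheses, by Guo, Phong and Sturm \cite{GPS24}. The preprint \cite{Vol26} uses the Monge--Amp\`ere equation to bound volumes of balls under a lower bound for $H$.

Theorem \ref{thm gap} combines Klartag's needle decomposition \cite{Kla17} with a divergence identity for $\Ric^\perp$. An identity of this kind was used by Liu \cite{Liu11} to improve Riemannian comparison theorems on K\"ahler manifolds.

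Section 2 fixes notation. Section 3 contains the two-point estimate and its consequence for the Poisson equation. We prove the first inequality of Theorem \ref{thm main} in Section 4, and the remaining ones together with Proposition \ref{prop explicit} in Section 5. Theorems \ref{thm gap} and \ref{thm sharp} are proved in Sections 6 and 7.

\section{Curvatures and One-Dimensional Models}

We use the convention $R(X,Y)=[\n_X,\n_Y]-\n_{[X,Y]}$. For a unit vector $X$,
\[
H(X)=\langle R(X,JX)JX,X\rangle,\qquad \Ric^\perp(X,X)=\Ric(X,X)-H(X).
\]
On a K\"ahler manifold, $\Ric(X,X)=\frac12\sum_i\langle R(e_i,Je_i)JX,X\rangle$ for any orthonormal basis. Hence, if $e_2=Je_1$,
\begin{equation}\label{ricperp}
\Ric^\perp(e_1,e_1)=\frac12\sum_{i=3}^{2m}\langle R(e_i,Je_i)e_2,e_1\rangle .
\end{equation}

Let $\omega$ be the K\"ahler form, so that $\omega(X,JX)=|X|^2$, and let $dd^c=2\sqrt{-1}\,\partial\bar\partial$. Then
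\[
dd^cu(X,JX)=\n^2u(X,X)+\n^2u(JX,JX),
\]
and the $m$ eigenvalues of $dd^cu$ with respect to $\omega$ add up to $\Delta u$. On a closed manifold, integrals and measures $|A|$ refer to the volume measure normalized to have total mass one.

For the model \eqref{model} we write
\[
\br=c_{4\k_1}c_{\k_2}^{2m-2},\qquad T=-\br'/\br,\qquad K=T'(0)=4\k_1+2(m-1)\k_2 .
\]
The number $\bmu$ is the minimum of $\int u'^2\br/\int u^2\br$ over nonzero functions on $(-D/2,D/2)$ with $\int u\br=0$. This is also its definition when $\br(D/2)=0$. By Sturm--Liouville theory the minimizer $\vp$ is unique up to scaling, odd, and smooth on $[-D/2,D/2]$. We normalize it so that $\int\vp^2\br=1$ and $\vp'>0$ on $(-D/2,D/2)$.

\section{Two-Point Estimates on K\"ahler Manifolds}

In this section and the next, $M$ is as in Theorem \ref{thm main} and $\Theta=\Theta(\k_1,D)$.

\begin{theorem}\label{thm two point}
Let $a,b>0$, and let $u,v\in C^2(M)$ satisfy
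\[
dd^cu\ge-a\omega,\qquad dd^cv\ge-b\omega,\qquad u+v\le0 .
\]
Then $\max u+\max v\le(a+b)\Theta$.
\end{theorem}

\begin{proof}
The function $\Theta$ is continuous in $(\k_1,D)$ by dominated convergence. Decreasing $\k_1$ and then increasing $D$ slightly, we may therefore assume that the diameter is less than $D$ and that $c=c_{4\k_1}$ is positive on $[0,D/2]$. Define $\tau$ by $\tau(0)=0$ and $\tau'(s)=c(s)^{-1}\int_s^{D/2}c$. Then
\[
\tau'\ge0,\qquad \tau''-T_{4\k_1}\tau'=-1,\qquad\tau(D/2)=\Theta .
\]
It suffices to show, for each $B>a+b$, that
\[
u(y)+v(x)-B\,\tau\big(d(x,y)/2\big)\le0\quad\text{on }M\times M .
\]

Suppose that the left side has a positive maximum at $(x_0,y_0)$. Then $x_0\ne y_0$. Let $\gamma:[-s_0,s_0]\to M$ be a unit speed minimizing geodesic from $x_0$ to $y_0$, and put $e_1=\gamma'$ and $e_2=J\gamma'$. Since $\tau$ is nondecreasing, for any variation of $\gamma$ with endpoints $x_r,y_r$ and length $L(r)$, the function $u(y_r)+v(x_r)-B\tau(L(r)/2)$ has a local maximum at $r=0$.

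Extending $\gamma$ to $[-s_0-r,s_0+r]$ gives
\[
u_{11}(y_0)+v_{11}(x_0)\le B\tau''(s_0).
\]
Next take the variation $\exp_{\gamma(s)}(r\eta(s)e_2)$ with $\eta=c/c(s_0)$. Here $L'(0)=0$ and
\[
L''(0)=\int_{-s_0}^{s_0}\big(\eta'^2-H(e_1)\eta^2\big)\,ds\le\eta\eta'\Big|_{-s_0}^{s_0}=-2T_{4\k_1}(s_0).
\]
Therefore
\[
u_{22}(y_0)+v_{22}(x_0)\le-B\,T_{4\k_1}(s_0)\tau'(s_0).
\]
Adding the two inequalities yields $-(a+b)\le-B$, a contradiction.
\end{proof}

The next lemma uses no curvature assumption. It relies on the theorem of Aubin and Yau \cite{Aub78,Yau78}: given a K\"ahler form $\omega_0$ on a closed manifold, a number $N>0$ and a smooth function $h$, there is a smooth $u$ with $\omega_0+dd^cu>0$ and $(\omega_0+dd^cu)^m=e^{Nu+h}\omega_0^m$.

\begin{lemma}\label{lem MA}
Let $F\in C^\infty(M)$, $a>0$ and $s\in\R$ satisfy $\int_{\{F\le s\}}e^{\Delta F/a}<1$. Then there is a smooth $u\le F$ with $dd^cu\ge-a\omega$ and $\max u>s$.
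\end{lemma}

\begin{proof}
By dominated convergence we can choose $N$ with $\int_Me^{-N(F-s)_++\Delta F/a}<1$. Solve
\[
(a\omega+dd^cu)^m=e^{N(u-F)+\Delta F/a}(a\omega)^m,\qquad a\omega+dd^cu>0 .
\]
Let $x_1,\dots,x_m>-1$ be the eigenvalues of $dd^cu$ with respect to $a\omega$. Then
\[
N(u-F)+\frac{\Delta F}a=\sum_i\log(1+x_i)\le\sum_ix_i=\frac{\Delta u}a .
\]
At a maximum point of $u-F$ we have $\Delta u\le\Delta F$. Hence $u\le F$ on $M$.

If also $u\le s$ on $M$, then $u-F\le-(F-s)_+$. Integrating the equation and using Stokes' theorem would give
\[
1=\int_Me^{N(u-F)+\Delta F/a}\le\int_Me^{-N(F-s)_++\Delta F/a}<1 .\qedhere
\]
\end{proof}

\begin{prop}\label{prop osc}
Let $F$ be continuous with $\Delta F\in L^\infty(M)$. Suppose that $a,b>0$ and $r,s\in\R$ satisfy
\[
\int_{\{F\le s\}}e^{\Delta F/a}<1,\qquad\int_{\{F\ge r\}}e^{-\Delta F/b}<1 .
\]
Then $s-r\le(a+b)\Theta$.
\end{prop}

\begin{proof}
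As $t\to0$, the functions $e^{t\Delta}F$ converge uniformly to $F$, and their Laplacians stay bounded and converge to $\Delta F$ in $L^2$. Since $\{F\le s+\delta\}$ and $\{F\ge r-\delta\}$ decrease to $\{F\le s\}$ and $\{F\ge r\}$ as $\delta\downarrow0$, both hypotheses hold for $e^{t\Delta}F$ when $t$ is small. So we may assume that $F$ is smooth.

Lemma \ref{lem MA}, applied to $(F,a,s)$ and to $(-F,b,-r)$, gives $u\le F$ and $v\le-F$ with $\max u>s$ and $\max v>-r$. Now apply Theorem \ref{thm two point}.
\end{proof}

\section{Lower Bounds for the First Nonzero Eigenvalue}

We first prove a Poincar\'e inequality tested against indicator functions. Write $\bar w=\int_Mw$.

\begin{prop}\label{prop sets}
With $C=e\Theta$, every measurable $A\subset M$ and every Lipschitz function $w$ satisfy
\begin{equation}\label{sets}
\Big(\int_A(w-\bar w)\Big)^2\le C\,|A|\,(1-|A|)\int_M|\n w|^2 .
\end{equation}
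\end{prop}

\begin{proof}
We may assume $p=|A|\in(0,1)$, and we set $q=1-p$. Let $F$ solve $\Delta F=p-1_A$; it is of class $C^1$. Since $\int_A(w-\bar w)=\int_M\langle\n F,\n w\rangle$, it suffices to prove $\int_M|\n F|^2\le e\Theta pq$.

For $0<\theta<1$ define the quantiles
\[
s(\theta)=\sup\{s:|A\cap\{F>s\}|>\theta p\},\qquad
r(\theta)=\inf\{r:|A^c\cap\{F<r\}|>\theta q\}.
\]
Their integrals over $(0,1)$ are the averages of $F$ on $A$ and on $A^c$. Thus
\begin{equation}\label{energy}
\int_M|\n F|^2=q\int_AF-p\int_{A^c}F=pq\int_0^1\big(s(\theta)-r(\theta)\big)\,d\theta .
\end{equation}

The function $\beta\mapsto(qe^\beta+p-e^{q\beta})/p$ increases from $0$ to $1$ on $[0,\beta_*]$, where $\beta_*=p^{-1}\log(1/q)$. Let $\beta_p(\theta)$ be its inverse. For $s<s(\theta)$ and $\beta=\beta_p(\theta)$,
\[
\int_{\{F\le s\}}e^{\beta\Delta F}<qe^{p\beta}+(1-\theta)pe^{-q\beta}=1 .
\]
The same argument applies to $-F$ and $A^c$, with $p$ and $q$ interchanged. Proposition \ref{prop osc} therefore gives
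\begin{equation}\label{quantile}
s(\theta)-r(\theta)\le\Theta\Big(\frac1{\beta_p(\theta)}+\frac1{\beta_q(\theta)}\Big).
\end{equation}

Put $x_0=q\beta_*$. A change of variables shows that
\[
\int_0^1\frac{d\theta}{\beta_p(\theta)}
=\frac qp\int_0^{\beta_*}\frac{e^\beta-e^{q\beta}}\beta\,d\beta
=\frac qp\int_{x_0}^{\beta_*}\frac{e^x-1}x\,dx .
\]
The convex function $e^x/x$ takes the same value at $x_0$ and $\beta_*$. Moreover $\int_{x_0}^{\beta_*}dx/x=p\beta_*=\beta_*-x_0$. Hence the last expression is at most $e^{x_0}-x_0$.

From $\log(1/q)\le q^{-1/2}-q^{1/2}$ we get $x_0\le\sqrt q$. Since $e^x-x\le1+(e-2)x^2$ on $[0,1]$, we conclude that
\[
\int_0^1\Big(\frac1{\beta_p}+\frac1{\beta_q}\Big)d\theta\le2+(e-2)(q+p)=e .
\]
Together with \eqref{energy} and \eqref{quantile}, this proves the proposition.
\end{proof}

Passing from sets to functions costs a factor of two. The argument is in the spirit of Maz'ya's capacity criteria \cite{Maz11}.

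\begin{lemma}\label{lem Hardy}
If \eqref{sets} holds on a closed Riemannian manifold for all $A$ and $w$, then $\mu_1\ge1/(2C)$.
\end{lemma}

\begin{proof}
Let $f$ be a first eigenfunction. For $t\in I=(\min f,\max f)$ set
\[
A_t=\{f>t\},\qquad q(t)=1-|A_t|,\qquad x(t)=|A_t|/q(t),
\]
and define
\[
Z(x)=\int_Iq(t)\min\{x,x(t)\}\,dt,\qquad x\ge0 .
\]
The function $Z$ is concave, nondecreasing and positive on $(0,\infty)$, with $Z(0)=0$. Its right derivative is $Z'(x)=\int_{\{x(t)>x\}}q(t)\,dt$. By Fubini's theorem,
\begin{equation}\label{Z}
\int_0^\infty Z'^2\,dx=\int_Iq(t)Z(x(t))\,dt=:E .
\end{equation}

Given $y>0$, choose a level $t_0$ and a set $A$ with $\{f>t_0\}\subset A\subset\{f\ge t_0\}$ and $|A|=y/(1+y)$. The sets $A$ and $A_t$ are nested, so
\[
|A\cap A_t|-|A||A_t|=(1-|A|)\,q(t)\min\{y,x(t)\}.
\]
If $w=\chi(f)$ with $\chi$ Lipschitz, then $w$ differs from $\int_I\chi'(t)1_{A_t}dt$ by a constant. Hence
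\[
\int_A(w-\bar w)=(1-|A|)\int_I\chi'(t)\,q(t)\min\{y,x(t)\}\,dt .
\]
In particular $\int_{A_t}f=q(t)Z(x(t))$, so that $0<E<\infty$. By the coarea formula and the divergence theorem,
\[
\int_M|\n w|^2=\mu_1\int_I\chi'(t)^2q(t)Z(x(t))\,dt .
\]
We take $\chi'(t)=\min\{y,x(t)\}/Z(x(t))$, which is at most $y/Z(y)$. Then \eqref{sets} becomes
\begin{equation}\label{tent}
\int_I\frac{q(t)\min\{y,x(t)\}^2}{Z(x(t))}\,dt\le C\mu_1y .
\end{equation}

The function $Z'(x)Z(x)/x$ is nonincreasing and tends to zero at infinity. It therefore equals $\zeta((x,\infty))$ for a positive measure $\zeta$ on $(0,\infty)$, and $Z(x)^2=\int\min\{x,y\}^2d\zeta(y)$. Integrate \eqref{tent} against $\zeta$, and use Hardy's inequality $\|Z/x\|_{L^2}\le2\|Z'\|_{L^2}$ together with \eqref{Z}. This gives
\[
E\le C\mu_1\int y\,d\zeta(y)=C\mu_1\int_0^\infty\frac{ZZ'}x\,dx\le2C\mu_1E .\qedhere
\]
\end{proof}

Proposition \ref{prop sets} and Lemma \ref{lem Hardy} give $\mu_1\ge1/(2e\Theta)$, which is the first inequality of Theorem \ref{thm main}.

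\section{Some Explicit Lower Bounds}

Since $4e\log2<8$, the next lemma completes the proof of Theorem \ref{thm main}.

\begin{lemma}
We have $\hat\mu_1(\k_1,D)\,\Theta(\k_1,D)\le2\log2$.
\end{lemma}

\begin{proof}
Let $c=c_{4\k_1}$ and $X=\int_0^{D/2}c$, and use the variable $x=X^{-1}\int_0^sc\in[-1,1]$. Then $c^2=1-\alpha x^2$ with $\alpha=4\k_1X^2\le1$, and
\[
\Theta=X^2\int_0^1\frac{1-x}{1-\alpha x^2}\,dx .
\]
Let $\psi$ be the odd function with $\psi_x=(1-x^2)/(1-\alpha x^2)$, and put
\[
Q=\int_0^1(1-x^2)\psi_x\,dx=\int_0^12x\psi\,dx .
\]
Then $\int_0^{D/2}\psi_s^2c\,ds=Q/X$. By Cauchy--Schwarz, $\int_0^{D/2}\psi^2c\,ds=X\int_0^1\psi^2dx\ge\frac34XQ^2$. Hence $\hat\mu_1\le4/(3X^2Q)$.

Let $\theta=2/(3\log2)<1$. The concave function $1-x^2-\theta/(1+x)$ is positive at $0$ and has integral zero on $[0,1]$, so it changes sign exactly once. Its integral against the nonincreasing function $\psi_x$ is therefore nonnegative. This says that $X^2Q\ge\theta\Theta$, and so $\hat\mu_1\Theta\le4/(3\theta)=2\log2$.
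\end{proof}

\begin{proof}[Proof of Proposition \ref{prop explicit}]
We have $\Theta(0,D)=D^2/8$ and
\[
\Theta(-k^2,D)\le\int_0^{D/2}\cosh(2kt)\,dt\int_0^\infty\frac{ds}{\cosh(2ks)}=\frac{\pi\sinh(kD)}{8k^2}.
\]
Now apply Theorem \ref{thm main}.
\end{proof}

The upper bounds for $\bmu$ quoted in the introduction come from the odd test function equal to $\min\{s,s_0\}$ for $s\ge0$. It gives
\[
\bmu\le s_0^{-2}\int_0^{s_0}\br\ \Big/\int_{s_0}^{D/2}\br ,
\]
and one takes $s_0=1$ or $s_0=D/4$.

\section{A Strict Improvement on Closed Manifolds}

In this section we prove Theorem \ref{thm gap}. The idea is as follows. If $\mu_1$ is close to $\bmu$, then the Hessian of a first eigenfunction is small on average near its nodal set. On a closed K\"ahler manifold this forces the average of $\Ric^\perp$ there to be close to zero, while near equality forces it to be close to $2(m-1)\k_2$.

\subsection{Stability in one dimension}
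By a \emph{needle} we mean a smooth positive function $\rho$ on an interval $[-\ell,\ell]$, with $0<\ell<D/2$, such that
\begin{equation}\label{riccati}
h:=(\log\rho)'=a+2(m-1)b,\qquad a'+a^2\le-4\k_1,\qquad b'+b^2\le-\k_2
\end{equation}
for some smooth functions $a$ and $b$.

\begin{lemma}\label{lem needle}
\textup{(i)} If $\rho$ is a needle and $u\in C^1$ satisfies $\int u\rho=0$, then $\int u'^2\rho\ge\bmu\int u^2\rho$.

\textup{(ii)} Let $(\rho_j,u_j)$ be such pairs with $\int u_j^2\rho_j=1$ and $\int u_j'^2\rho_j\to\bmu$. Then, along a subsequence,
\[
(u_j\sqrt{\rho_j},\,u_j'\sqrt{\rho_j})\to\pm(\vp\sqrt{\br},\,\vp'\sqrt{\br})\quad\text{in }L^2(\R),
\]
where all functions are extended by zero.
\end{lemma}

\begin{proof}
Suppose $[z-s,z+s]\subset[-\ell,\ell]$. Put $\alpha(t)=a(z+t)+T_{4\k_1}(t)$ and $\beta(t)=b(z+t)+T_{\k_2}(t)$. Since $T_\k'=\k+T_\k^2$, condition \eqref{riccati} gives $(c_{4\k_1}^2\alpha)'\le-c_{4\k_1}^2\alpha^2$ and $(c_{\k_2}^2\beta)'\le-c_{\k_2}^2\beta^2$. Integrating over $[-s,s]$, we obtain
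\begin{multline}\label{deficit}
h(z-s)-h(z+s)-2T(s)\\
\ge\int_{-s}^s\Big(\frac{c_{4\k_1}(t)^2}{c_{4\k_1}(s)^2}\,\alpha^2+2(m-1)\frac{c_{\k_2}(t)^2}{c_{\k_2}(s)^2}\,\beta^2\Big)dt .
\end{multline}
Let $E(s)\ge0$ be the minimum of the left side over $|z|\le\ell-s$.

Let $\lambda$ be the first nonzero Neumann eigenvalue of $w''+hw'=-\lambda w$, with eigenfunction satisfying $w'>0$ on $(-\ell,\ell)$. Following \cite{AC13}, consider
\[
\Omega(s)=\max_{|z|\le\ell-s}\big(w(z+s)-w(z-s)\big).
\]
For $0<s<\ell$ the Neumann condition forces every maximizing $z$ to be interior, so $w'(z+s)=w'(z-s)$. Freezing $z$ gives a smooth function that touches $\Omega$ from below at $s$. Thus $\Omega$ is Lipschitz and semiconvex, and almost everywhere
\[
\Omega'=2w'(z\pm s)>0,\qquad
\Omega''\ge w''(z+s)-w''(z-s)\ge-\lambda\Omega+\big(T+\tfrac12E\big)\Omega' .
\]
Moreover $\Omega(0)=0$ and $\Omega'(\ell-)=0$. So the Wronskian $W=\br(\Omega'\vp-\Omega\vp')$ satisfies $W(0)=0$, $W(\ell)=-(\br\vp'\Omega)(\ell)<0$, and, in the sense of measures,
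\begin{equation}\label{wronskian}
W'\ge\br\vp\big((\bmu-\lambda)\Omega+\tfrac12E\Omega'\big).
\end{equation}
Consequently
\begin{equation}\label{wronskian2}
(\br\vp'\Omega)(\ell)+\frac12\int_0^\ell\br\vp E\Omega'\le(\lambda-\bmu)\int_0^\ell\br\vp\,\Omega .
\end{equation}
This proves (i).

In the situation of (ii) we have $\lambda_j\to\bmu$. Normalize $\Omega_j(\ell_j)=1$. Since $\br\vp'>0$ on $[0,D/2)$, inequality \eqref{wronskian2} shows that $\ell_j\to D/2$. Integrating \eqref{wronskian} from either endpoint, and using $\int_s^{D/2}\br\le C\br(s)$, gives
\[
-o(1)\le W_j\le o(1)\,\br .
\]
As $(\Omega_j/\vp)'=W_j/(\br\vp^2)$, the upper bound yields $\Omega_j/\vp\ge1/\vp(D/2)-o(1)$ locally uniformly in $(0,D/2)$. The lower bound then yields $\Omega_j'\ge\vp'/\vp(D/2)-o(1)$ in the same sense.

By \eqref{wronskian2}, it follows that $E_j\to0$ in $L^1_{\rm loc}(0,D/2)$. Choose $s_j\to D/2$ with $E_j(s_j)\to0$. The corresponding centers satisfy $|z_j|\le\ell_j-s_j\to0$, so \eqref{deficit} shows that $h_j\to-T$ in $L^2_{\rm loc}(-D/2,D/2)$. Rescale $\rho_j$ so that $\rho_j(0)=1$, keeping $u_j\sqrt{\rho_j}$ unchanged. Then $\rho_j\to\br$ locally uniformly. Along a subsequence, $u_j$ converges to some $u$ locally uniformly and weakly in $H^1_{\rm loc}$.

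It remains to control the endpoints. From $h_j'\le-K$ and the convergence of $h_j$ we get $h_j\le C$ on $[0,\ell_j]$ and $h_j\ge-C$ on $[-\ell_j,0]$. Hence $\rho_j(s)\le C\rho_j(t)$ whenever $t$ lies between $0$ and $s$, and so
\[
|u_j(s)-u_j(0)|^2\rho_j(s)\le C\int u_j'^2\rho_j\le C .
\]
Thus $\rho_j$ and $u_j^2\rho_j$ are uniformly bounded. It follows that $u_j\sqrt{\rho_j}\to u\sqrt{\br}$ in $L^2$, that $\int u\br=0$, and that $\int u^2\br=1$.

Also $u_j'\sqrt{\rho_j}\to u'\sqrt{\br}$ weakly, so $\int u'^2\br\le\bmu$. Therefore $u=\pm\vp$. The norms then converge, so the weak convergence is strong.
\end{proof}

\subsection{The distribution of an almost extremal eigenfunction}
We use Klartag's needle decomposition \cite[Theorems 1.2, 1.4 and 1.5]{Kla17}. Let $f$ be a smooth function with mean zero on a closed manifold. Then there is a measurable set, outside which $f=0$ almost everywhere, that is partitioned into open minimizing geodesics $\gamma$. On this set the volume measure disintegrates into measures $\rho_\gamma\,ds$. For almost every $\gamma$, the density $\rho_\gamma$ is smooth and positive and $\int_\gamma f\rho_\gamma=0$.

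By its construction in \cite[Section 3]{Kla17}, $\rho_\gamma$ is a constant multiple of the Jacobian of the normal flow of a level set of the guiding function. That is, $(\log\rho_\gamma)'=\operatorname{tr}U$ for a symmetric endomorphism $U$ of $\gamma'^\perp$ satisfying
\[
U'+U^2+R(\cdot,\gamma')\gamma'=0 .
\]
Suppose that \eqref{curv} holds. Since $J\gamma'$ is parallel, the functions $a=\langle UJ\gamma',J\gamma'\rangle$ and $b=(\operatorname{tr}U-a)/(2m-2)$ satisfy \eqref{riccati} by Cauchy--Schwarz. So $\rho_\gamma$ restricts to a needle on every compact subinterval, after a translation.

For a first eigenfunction $f$ with $\int_Mf^2=1$, define on $\{\n f\ne0\}$
\[
r=\frac f{|\n f|},\qquad e_1=\frac{\n f}{|\n f|},\qquad\sigma=\frac{\n^2f}{|\n f|},
\]
and let $\nu$ be the measure with density $|\n f|^2$. The corresponding objects for the model are $\bar r=\vp/\vp'$, $\bar\sigma=\vp''/\vp'$ and $d\bar\nu=\vp'^2\br\,ds$.

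\begin{lemma}\label{lem law}
Let $M_j$ be closed K\"ahler manifolds of complex dimension $m$ and diameter at most $D$ satisfying \eqref{curv}, with $\mu_1(M_j)\to\bmu$. Then for every even $\theta\in C_c^\infty(\R)$,
\[
\int_{M_j}\theta(r)\,d\nu\to\bar\theta:=\int\theta(\bar r)\,d\bar\nu .
\]
\end{lemma}

\begin{proof}
Put $\Xi(u,v)=v^2\theta(u/v)$, with $\Xi(u,0)=0$. This function is even in each variable and homogeneous of degree two. It satisfies $|\Xi|\le Cv^2$ and $|d\Xi|\le C|v|$.

We claim that for each $\delta>0$ there is $C_\delta$ such that
\begin{equation}\label{stable}
\Big|\int\big(\Xi(u,u')-\bar\theta u^2\big)\rho\Big|\le\delta\int u^2\rho+C_\delta\int(u'^2-\bmu u^2)\rho
\end{equation}
for all pairs as in Lemma \ref{lem needle}(i). Indeed, normalized counterexamples with $C_\delta=j\to\infty$ would satisfy the hypotheses of Lemma \ref{lem needle}(ii). The left side would then tend to zero along a subsequence, which is impossible.

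By exhaustion and subtraction of means, Lemma \ref{lem needle}(i) and \eqref{stable} hold for $u=f|_\gamma$ on almost every geodesic of the decomposition associated with $f$. Let $f'$ denote the derivative along these geodesics, with $f'=0$ elsewhere. The two quantities
\[
\int_M(f'^2-\bmu f^2),\qquad\int_M(|\n f|^2-f'^2)
\]
are nonnegative and add up to $\mu_1-\bmu$. Moreover $|\Xi(f,|\n f|)-\Xi(f,f')|\le C(|\n f|^2-f'^2)$. Integrating \eqref{stable} over the decomposition, we obtain
\[
\Big|\int_M\theta(r)\,d\nu-\bar\theta\Big|\le\delta+(C_\delta+C)(\mu_1-\bmu).
\]
Since $\delta$ is arbitrary, the lemma follows.
\end{proof}

\subsection{Two integral formulas}
Let $\eta\in C_c^\infty(\R)$ be even, nonnegative and constant near $0$. The function $\xi(r)=r\int_{|r|}^\infty\eta'(t)t^{-2}dt$ is smooth, odd and compactly supported, and $\xi-r\xi'=\eta'$. Below, $\eta$ and $\xi$ are evaluated at $r$, and curvatures are evaluated on $(e_1,e_1)$.

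\begin{lemma}
On a closed K\"ahler manifold,
\begin{gather}
\int\big[\eta(|\sigma|^2+\Ric-K)-r\eta'|\sigma e_1|^2\big]d\nu
=\int\big[(\mu_1-K)\eta+\xi'-\mu_1r\xi\big]d\nu,\label{bochner}\\
\Big|\int\eta\Ric^\perp d\nu\Big|\le C(m)\int(\eta+|r\eta'|)\,|\sigma|^2d\nu .\label{kahler}
\end{gather}
\end{lemma}

\begin{proof}
Let $S=\n^2f$ and $e_2=Je_1$, and let $\Pi$ be the orthogonal projection onto $\{e_1,e_2\}^\perp$. Consider the vector fields
\[
X_1=\xi\,|\n f|\n f,\qquad X_2=\eta\,S\n f,\qquad X_3=\eta\,\Pi JSJ\n f .
\]
We have $\n r=e_1-r\sigma e_1$ and $|\n\Pi|\le C|\sigma|$. So each $X_i$ is $O(|\n f|)$ and has bounded derivative on $\{\n f\ne0\}$. Extended by zero, it is Lipschitz, and its divergence vanishes almost everywhere on $\{\n f=0\}$.

A direct computation and the Bochner formula give
\begin{align*}
|\n f|^{-2}\Div X_1&=\xi'+(\xi-r\xi')\sigma_{11}-\mu_1r\xi,\\
|\n f|^{-2}\Div X_2&=\eta(|\sigma|^2+\Ric-\mu_1)+\eta'\sigma_{11}-r\eta'|\sigma e_1|^2 .
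\end{align*}
Subtracting and integrating proves \eqref{bochner}.

In $\Div X_3$, the term $e_1$ of $\n r$ does not contribute, because $\Pi e_1=0$. Hence all terms in which $S$ is not differentiated are bounded by $C(m)(\eta+|r\eta'|)|S|^2$. The remaining term is $-\eta|\n f|\sum_{i\ge3}\langle(\n_{e_i}S)Je_i,e_2\rangle$. Averaging over the bases $\{e_i\}_{i\ge3}$ and $\{Je_i\}_{i\ge3}$, we find
\[
\sum_{i\ge3}(\n_{e_i}S)Je_i
=\frac12\sum_{i\ge3}\big((\n_{e_i}S)Je_i-(\n_{Je_i}S)e_i\big)
=\frac12\sum_{i\ge3}R(e_i,Je_i)\n f .
\]
By \eqref{ricperp} the remaining term equals $\eta|\n f|^2\Ric^\perp$. Integration gives \eqref{kahler}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm gap}]
If the conclusion fails, then by Theorem \ref{thm LW} there is a sequence $M_j$ as in Lemma \ref{lem law}. Fix a smooth even function $\eta_1$ that is nonincreasing on $[0,\infty)$, equals $1$ on $[-1,1]$, and vanishes outside $[-2,2]$. For small $\delta>0$ take $\eta=\eta_\delta=\eta_1(\cdot/\delta)$. The positive constants $c$ and $C$ below do not depend on $\delta$ or $j$.

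By Lemma \ref{lem law}, the right side of \eqref{bochner} converges to
\[
\int\big[(\bmu-K)\eta+\xi'-\bmu\bar r\xi\big]d\bar\nu
=\int\big[\eta(\bar\sigma^2+T'-K)-\bar r\eta'\bar\sigma^2\big]d\bar\nu ,
\]
where $\eta$ and $\xi$ are now evaluated at $\bar r$. To see the equality, integrate the derivative of $\br\vp'^2(\eta\bar\sigma-\xi)$, using $\bar\sigma=T-\bmu\bar r$ and $\bar r'=1-\bar r\bar\sigma$.

Since $|\bar r(s)|\ge c|s|$, the last integrand is supported in $|s|\le C\delta$. There $\bar\sigma=O(s)$ and $T'-K=O(s^2)$. As $-r\eta'\ge0$, we deduce from \eqref{bochner} that
\begin{equation}\label{slab}
\limsup_{j\to\infty}\int_{M_j}\eta_\delta\,(|\sigma|^2+\Ric-K)\,d\nu\le C\delta^3 .
\end{equation}

By \eqref{curv} we have $0\le\Ric^\perp-2(m-1)\k_2\le\Ric-K$. Also $\eta_\delta+|r\eta_\delta'|\le C\eta_{2\delta}$. Thus \eqref{kahler} implies
\[
2(m-1)|\k_2|\int_{M_j}\eta_\delta\,d\nu
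\le\int_{M_j}\eta_\delta(\Ric-K)\,d\nu+C\int_{M_j}\eta_{2\delta}|\sigma|^2d\nu .
\]
The integral on the left converges to $\int\eta_\delta(\bar r)\,d\bar\nu\ge c\delta$. Applying \eqref{slab} with $\delta$ and with $2\delta$, we obtain $|\k_2|\le C\delta^2$. Letting $\delta\to0$ gives $\k_2=0$, a contradiction.
\end{proof}

\section{Sharpness}

In this section we prove Theorem \ref{thm sharp}. Using $\vp$ as a test function, one sees that $\bmu$ increases by an arbitrarily small amount, if at all, when $D$ is slightly decreased and then $\k_1,\k_2$ are slightly increased. We may therefore assume that $\br(D/2)>0$, and allow arbitrarily small errors in the diameter bound and the curvature bounds.

\begin{proof}[Proof of Theorem \ref{thm sharp}(1)]
Kr\"oger's estimate is sharp in dimension two; see \cite[Section 5]{AC13}. That is, there are metrics on the sphere $\Sigma=S^2$ with Gauss curvature $G\ge4\k_1$, diameter at most $D$, and first eigenvalue arbitrarily close to $\hat\mu_1(\k_1,D)$.

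Let $M=\Sigma\times\mathbb{CP}^{m-1}$, where the second factor has constant holomorphic sectional curvature $\Lambda\ge\max|G|$. Consider a unit vector whose two components have squared lengths $p$ and $q=1-p$. For this vector,
\begin{equation}\label{product}
\begin{aligned}
H&=Gp^2+\Lambda q^2\ge G-2|G|q+\Lambda q^2\ge G-G^2/\Lambda,\\
\Ric^\perp&=Gpq+\Lambda q\big(\tfrac m2-q\big)\ge(G+\Lambda)pq\ge0 .
\end{aligned}
\end{equation}
We have $\mu_1(M)\le\mu_1(\Sigma)$. As $\Lambda\to\infty$, the error in the bound for $H$ tends to zero and the diameter of $M$ tends to that of $\Sigma$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm sharp}(2)]
We first construct a metric along a geodesic, and then cut out a thin convex neighborhood of it.

On $\C\times\C^{m-1}$ with coordinates $(s+\sqrt{-1}\,y,\zeta)$, let
\[
\omega=dd^c\Big(\frac{y^2}2+\frac{|\zeta|^2}4-P\Big),\qquad
P=\frac{\k_1}3y^4+\frac{\k_2}2y^2|\zeta|^2+\frac{\Lambda+4\k_2}{32}|\zeta|^4 .
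\]
This is a K\"ahler metric near the $s$-axis. It is invariant under translation in $s$ and Euclidean to first order along the axis, so the axis is a unit speed geodesic.

Let $X$ be a unit vector at the origin whose components in $\C$ and $\C^{m-1}$ have squared lengths $p$ and $q$. The complex line $t\mapsto tX$ has vanishing second fundamental form at $0$, and its induced metric is $(1-\Delta_tP(tX))|dt|^2$. Hence
\[
H(X)=\tfrac12\Delta_t^2P(tX)=4\k_2+4(\k_1-\k_2)p^2+\Lambda q^2 .
\]
A K\"ahler curvature tensor is determined by $H$. So along the axis it is the sum of the tensor of constant holomorphic sectional curvature $4\k_2$ and the product tensor in \eqref{product} with $G=4(\k_1-\k_2)$.

For large $\Lambda$, the bounds \eqref{curv} therefore hold near the axis up to an arbitrarily small error. In a parallel normal frame, the Jacobi operator along the axis is diagonal with entries $k_1=4\k_1$ and $k_2=\dots=k_{2m-1}=\k_2$.

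Take Fermi coordinates $(s,x)$ along the axis and rescale them by $x=\lambda z$. The Christoffel symbols vanish on the axis, and $\Gamma^i_{ss}=k_ix_i+O(|x|^2)$. Thus, as $\lambda\to0$, the Levi-Civita connection in the coordinates $(s,z)$ converges locally uniformly to the connection with geodesic equations
\[
\ddot s=0,\qquad\ddot z_i=-k_iz_i\dot s^2 .
\]
For small $\delta>0$ put $w_i=z_i/c_{k_i+\delta}(s)$, and let $\mathcal B=\{|s|\le D/2,\ |w_i|\le1\}$. Along the limit geodesics,
\[
\ddot w_i=2T_{k_i+\delta}\,\dot s\dot w_i+\delta\dot s^2w_i .
\]
Hence, for all sufficiently large even $N$, the second derivative of $w_i^N$ is
\[
Nw_i^{N-2}\big((N-1)\dot w_i^2+2T_{k_i+\delta}\,w_i\dot s\dot w_i+\delta w_i^2\dot s^2\big)\ge0\quad\text{on }\mathcal B .
\]
The same computation with exponent $2$ shows that $Q=\sum w_i^2+C_0s^2$ has positive definite Hessian on $\mathcal B$ when $C_0$ is large. It follows that
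\[
\Psi=(2s/D)^N+\sum_iw_i^N+Q/N
\]
has positive definite Hessian on $\mathcal B$ for the limit connection, and hence for the metric when $\lambda$ is small.

The set $M=\{\Psi\le1\}\cap\mathcal B$ lies in the interior of $\mathcal B$ and has smooth, strictly convex boundary. Each point $(s,w)$ of $M$ is joined to $(s,0)$ within $M$ by a path of length $O(\lambda)$. So the diameter of $M$ is at most $D+O(\lambda)$.

As $\lambda\to0$ we have $|\n s|\to1$, and the volume form is
\[
(1+o(1))\,\lambda^{2m-1}\prod_ic_{k_i+\delta}(s)\,ds\,dw .
\]
In the coordinates $(s,w)$, the set $M$ is symmetric in $s$ and exhausts the interior of $\mathcal B$ as $N\to\infty$. Use $\vp(s)$, minus its mean, as a test function. Letting $\lambda\to0$, then $N\to\infty$, and then $\delta\to0$, its Rayleigh quotient tends to $\int\vp'^2\br/\int\vp^2\br=\bmu$. This completes the proof.
\end{proof}

\end{document}
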